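\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,titlesec}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\Cd}{\mathcal{C}^\dagger(S)}
\newcommand{\dd}{d^\dagger}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\homeo}{Homeo}

\title{Quasi-arcs in the Gromov boundary of fine curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

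\begin{document}
\maketitle

\begin{abstract}
Long and Tan proved that the Gromov boundary of the fine curve graph is linearly connected in genus at least three. We show that in every genus at least two, any two boundary points lie on a Jordan curve that is itself linearly connected, with an absolute constant. We then determine exactly when two points are joined by a quasisymmetric arc, and prove that they then lie in a quasisymmetric copy of any bounded separable metric space. In particular, every separable geodesic hyperbolic space embeds quasi-isometrically in the fine curve graph.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed connected orientable surface of genus $g\geq 2$. The \emph{fine curve graph} $\Cd$ of Bowden, Hensel and Webb \cite{BHW22} has a vertex for each essential simple closed curve, not taken up to isotopy, and an edge for each disjoint pair. It is Gromov hyperbolic, and $\homeo(S)$ acts on it by isometries. Certain points of its boundary are described by foliations and laminations \cite{BHW24}. This paper concerns the geometry of the boundary under its visual metrics $\rho_{o,b}$.

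For the classical curve graph, Gabai proved that the boundary is path connected \cite{Gab09}. Wright showed that it is \emph{linearly connected}: any two points lie in a continuum whose diameter is at most a fixed multiple of their distance \cite{Wri23}. Long and Tan then proved that $\partial\Cd$ is path connected when $g\geq3$, and linearly connected for $\rho_{o,b}$ when the base curve $o$ is non-separating \cite[Theorem 1.1]{LT24}.

A principal use of linear connectedness is to produce \emph{quasi-arcs}, that is, arcs which are themselves linearly connected. By a theorem of Tukia \cite{Tuk96,Mac08}, these exist in any complete, doubling, linearly connected space. A quasi-arc is a quasisymmetric image of $[0,1]$ exactly when it is doubling \cite{TV80}, and such arcs lead to quasi-isometrically embedded hyperbolic planes \cite{BK05}. Tukia's theorem does not apply to $\partial\Cd$, which is not doubling: Jia and Long found in it compact sets of arbitrarily large dimension \cite{JL26}. Our first result shows that its conclusion holds nevertheless.

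\begin{theorem}\label{thm_circle}
There is an absolute constant $L$ with the following property. For every $g\geq 2$, any two points of $\partial\Cd$ lie on a Jordan curve $J\subset\partial\Cd$ such that, for every visual metric $\rho_{o,b}$ and all distinct $\zeta,\zeta'\in J$, one of the two arcs of $J$ between $\zeta$ and $\zeta'$ has diameter at most $L\rho_{o,b}(\zeta,\zeta')$.

Moreover, the Hausdorff dimension of $J$ is bounded in terms of $g$ and $b$.
\end{theorem}

This contains the theorem of Long and Tan, adds genus two and separating base curves, and makes the constant independent of the surface. The torus, where edges have to be defined differently, is not considered here.

One cannot always take $J$ doubling. The obstruction is a fine version of coboundedness. Fix a hyperbolic metric on $S$. A \emph{filling graph} is a finite union of geodesic segments whose complementary components are open discs. The \emph{size} of a finite union of geodesic segments is its least number of edges as a topological graph, so an edge may consist of many segments.

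\begin{definition}\label{def_bt}
A point $\xi\in\partial\Cd$ is of \emph{bounded type} if there are filling graphs $\Gamma_0,\Gamma_1,\dots$ and curves $c_n\subset\Gamma_n$ such that the size of $\Gamma_n\cup\Gamma_{n+1}$ is bounded and $n\mapsto c_n$ is a quasi-geodesic ray converging to $\xi$.
\end{definition}

\begin{theorem}\label{thm_char}
For distinct $\xi,\eta\in\partial\Cd$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Both points are of bounded type.
\item Each of them lies in a connected doubling subset of $\partial\Cd$ with more than one point.
\item They are the endpoints of a quasisymmetric embedding $[0,1]\to\partial\Cd$.
\item For every bounded separable metric space $Z$ and distinct $z,z'\in Z$, there is a quasisymmetric embedding $Z\to\partial\Cd$ sending $z,z'$ to $\xi,\eta$.
\item For every separable geodesic hyperbolic space $Y$ and distinct $a,a'\in\partial Y$, there is a quasi-isometric embedding $Y\to\Cd$ whose boundary map sends $a,a'$ to $\xi,\eta$.
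\end{enumerate}
\end{theorem}

In particular, two points lie in the limit set of a quasi-isometrically embedded hyperbolic plane if and only if both are of bounded type. Both the points of bounded type and the remaining points are dense (Proposition \ref{prop_examples}). Wright asked whether the cobounded locus in the boundary of the curve graph is quasi-arc connected \cite[\S1]{Wri23}, and Theorem \ref{thm_char} answers the fine analogue of this question.

When no points are prescribed, the embeddings can be made more precise.

\begin{theorem}\label{thm_univ}
There is $\nu=\nu(g,b)>0$ such that, for every bounded separable metric space $(Z,d)$, the space $(Z,d^\nu)$ has a bi-Lipschitz embedding in $(\partial\Cd,\rho_{o,b})$. Every separable geodesic hyperbolic space, after rescaling, embeds in $\Cd$ isometrically up to a bounded additive error.
\end{theorem}

The closest earlier results are that each $\mathbb H^n$ embeds quasi-isometrically in the curve graph of some surface \cite{LS14}, and that $\Cd$ has infinite asymptotic dimension \cite{JL26}.

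Our method differs from that of \cite{Wri23,LT24}, which studies spheres in the graph. After two general criteria in Section \ref{sec_hyp}, we follow the line from $\xi$ to $\eta$ by a chain of filling pairs in Section \ref{sec_fine}. In Section \ref{sec_push} we build along this chain a path of point-pushing homeomorphisms, and perturb their fixed points at infinity by shears. All Gromov products in the resulting family can be computed up to a bounded error. Section \ref{sec_conn} draws the consequences, and Section \ref{sec_doubling} proves that bounded type is necessary.

Several ideas come from earlier work. Lower bounds on $\Cd$ by point-pushing are from \cite{BHW22}. Leininger and Schleimer \cite{LS14} obtained hyperbolic spaces by displacing marked points in an expanding direction, and Mann and Rosendal \cite{MR18} embedded spaces of continuous functions in homeomorphism groups. Section \ref{sec_doubling} adapts the tightening of geodesics from \cite{MM00} and the use of filling arc systems from \cite{Sha12,Web15b}. Its conclusion is akin to the preservation of coboundedness in \cite{RS11}.

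\section{Hyperbolic spaces and visual metrics}\label{sec_hyp}

\subsection{Conventions.} Let $X$ be a geodesic $\delta$-hyperbolic space in the sense of the four-point inequality, with $\delta\geq1$. Write $\langle\cdot,\cdot\rangle_o$ for the Gromov product on $X\cup\partial X$. We use freely the Morse lemma, and the fact that distinct points of $X\cup\partial X$ are joined by a \emph{rough geodesic}, meaning a $(1,O(\delta))$-quasi-geodesic; see \cite{Vai05,BS07}. A \emph{visual metric} is a metric $\rho=\rho_{o,b}$ on $\partial X$, with $1<b\leq2$, such that
\[
\tfrac14\, b^{-\langle\zeta,\zeta'\rangle_o}\leq\rho(\zeta,\zeta')\leq b^{-\langle\zeta,\zeta'\rangle_o}.
\]
It exists for $b$ close to $1$, and each visual metric is bi-Lipschitz to a power of any other.

A metric space is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. An embedding $f$ is \emph{quasisymmetric} if there is a homeomorphism $\phi$ of $[0,\infty)$ such that $d(x,y)\leq t\,d(x,z)$ implies $d(fx,fy)\leq\phi(t)\,d(fx,fz)$.

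\subsection{Products based at a boundary point.} Fix $\xi\in\partial X$. For $\zeta,\zeta'\neq\xi$ and $c\in X$ put
\[
(\zeta|\zeta')_\xi=\langle\zeta,\zeta'\rangle_o-\langle\zeta,\xi\rangle_o-\langle\zeta',\xi\rangle_o,\qquad \hgt(c)=(c|c)_\xi .
\]
On the boundary we then have, with multiplicative error at most $16$,
\begin{equation}\label{eq_inv}
\varrho(\zeta,\zeta')\coloneqq\frac{\rho(\zeta,\zeta')}{\rho(\zeta,\xi)\rho(\zeta',\xi)}\asymp b^{-(\zeta|\zeta')_\xi}.
\end{equation}
If $\xi$ is replaced by $w\in X$, the defining expression equals $\langle\zeta,\zeta'\rangle_w-d(o,w)$. Letting $w$ tend to $\xi$ gives the following standard facts, each up to $O(\delta)$. Changing $o$ adds the same constant to all products. Among the three products of a triple, the two smallest agree. For every $c\in X$,
\begin{equation}\label{eq_base}
(\zeta|\zeta')_\xi=\hgt(c)+\langle\zeta,\zeta'\rangle_c-\langle\zeta,\xi\rangle_c-\langle\zeta',\xi\rangle_c+O(\delta).
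\end{equation}
Finally, for $\zeta\in\partial X-\{\xi\}$ let $\zeta(s)$, $s\in\R$, be a rough geodesic from $\xi$ to $\zeta$ with $\hgt(\zeta(s))=s+O(\delta)$. Then
\begin{equation}\label{eq_dist}
d\big(\zeta(s),\zeta'(s')\big)=s+s'-2\min\{s,s',(\zeta|\zeta')_\xi\}+O(\delta).
\end{equation}

\begin{lemma}\label{lem_turning}
Let $J\subset\partial X$ be a Jordan curve through $\xi$. Suppose that $(\zeta_1|\zeta_2)_\xi\geq(\zeta_1|\zeta_3)_\xi-C$ whenever $\zeta_2$ lies between $\zeta_1$ and $\zeta_3$ on the line $J-\{\xi\}$. Then $J$ satisfies the diameter bound of Theorem \ref{thm_circle} for every visual metric, with $L=L(C,\delta)$.
\end{lemma}

\begin{proof}
The hypothesis holds for every base point once $C$ is increased by $O(\delta)$. Let $\zeta_0,\zeta_1,\zeta_2,\zeta_3$ lie in this order on $J-\{\xi\}$, and write $\rho_{ij}=\rho(\zeta_i,\zeta_j)$. By \eqref{eq_inv} there is $A=A(C,\delta)\geq1$ with $\varrho(\zeta_0,\zeta_1)\leq A\varrho(\zeta_0,\zeta_2)$ and $\varrho(\zeta_3,\zeta_2)\leq A\varrho(\zeta_3,\zeta_1)$. When we multiply these, the denominators cancel:
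\[
\rho_{01}\rho_{23}\leq A^2\rho_{13}\rho_{02}\leq A^2\rho_{13}(\rho_{01}+\rho_{13}+\rho_{23}).
\]
Hence $\min\{\rho_{01},\rho_{23}\}\leq3A^2\rho_{13}$. So the two arcs of $J$ between $\zeta_1$ and $\zeta_3$ cannot both contain a point farther than $3A^2\rho_{13}$ from $\{\zeta_1,\zeta_3\}$. This gives $L=6A^2+1$. Pairs containing $\xi$ follow by continuity.
\end{proof}

From now on $V=C[0,1]$ with the supremum norm, and $V_1$ is its closed unit ball. By the Banach--Mazur theorem, $V$ contains a linear isometric copy of every separable Banach space, and hence an isometric copy of every separable metric space.

\begin{lemma}\label{lem_embed}
Let $G\colon V\to\partial X-\{\xi\}$ be a map. Suppose that there are a constant $C$ and functions $\Phi_v\colon\R\to\R$, $v\in V$, such that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $(s'-s)/C-C\leq\Phi_v(s')-\Phi_v(s)\leq C(s'-s)+C$ for $s\leq s'$;
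\item $\big|(Gv|Gv')_\xi-\Phi_v(-\log\|v-v'\|)\big|\leq C$ for $v\neq v'$.
\end{enumerate}
Then for every separable geodesic hyperbolic space $Y$ and distinct $a,a'\in\partial Y$, there is a quasi-isometric embedding $Y\to X$ sending $a,a'$ to $\xi,G(0)$.
\end{lemma}

\begin{proof}
Let $v\ne v'$ and $s_0=-\log\|v-v'\|$. We first show that
\begin{equation}\label{eq_Phi}
\Phi_v(s)=\Phi_{v'}(s)+O(1)\qquad\text{for }s\leq s_0 .
\end{equation}
For $s\geq s_0-1$ this is immediate from (a) and (b). Otherwise choose $v''$ with $\|v-v''\|=e^{-s}$, so that $\|v'-v''\|\asymp e^{-s}$. Up to bounded errors, the products of $Gv''$ with $Gv$ and $Gv'$ are $\Phi_v(s)$ and $\Phi_{v'}(s)$, and $(Gv|Gv')_\xi$ is at least as large as both. The two smallest products agree, which proves \eqref{eq_Phi}.

Attach a ray to each point of a countable dense subset of $Y$. The enlarged space is geodesic and hyperbolic. Let $Z$ consist of $a'$ and the ends of these rays. After multiplying the metric by a small constant, $e^{-(z|z')_a}$ is bi-Lipschitz to a metric on $Z$ \cite[\S2.2]{BS07}. So we may regard $Z$ as a subset of $V$, with $a'=0$ and $(z|z')_a=-\log\|z-z'\|+O(1)$.

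Each point of $Y$ is uniformly close to a point $z(s)$ on a rough geodesic from $a$ to some $z\in Z$. Send it to $(Gz)(\Phi_z(s))$. Put $m=\min\{s,s',-\log\|z-z'\|\}$. By \eqref{eq_dist}, the distance from $z(s)$ to $z'(s')$ is $(s-m)+(s'-m)+O(1)$. By \eqref{eq_dist} and \eqref{eq_Phi}, the distance between their images is
\[
\big(\Phi_z(s)-\Phi_z(m)\big)+\big(\Phi_{z'}(s')-\Phi_{z'}(m)\big)+O(1).
\]
By (a) we have a quasi-isometric embedding. It sends the line from $a$ to $a'$ close to the line from $\xi$ to $G(0)$, preserving the direction.
\end{proof}

\section{Fine curve graph and chains of markings}\label{sec_fine}

\subsection{Fine curve graph.} A \emph{curve} is a topologically embedded essential simple closed curve, and $\dd$ is the distance in $\Cd$. Disjointness survives $C^0$-approximation, so the smooth curves span an isometrically embedded $1$-dense subgraph. The same holds for the polygonal (piecewise geodesic) curves. The choice of regularity therefore does not affect our theorems. We shall use the following known results.
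\begin{itemize}[itemsep=0pt]
\item The graph $\Cd$ is $\delta$-hyperbolic for an absolute constant $\delta$ \cite[Theorem 3.8 and its proof]{BHW22}.
\item Geodesic representatives embed the curve graph $\mathcal C(S)$ isometrically in $\Cd$. The distance between transverse curves is bounded in terms of their number of common points \cite[\S3]{LT24}.
\item The curve graphs $\mathcal C(S)$ and $\mathcal C(S-p)$, for $p\in S$, are $\delta_0$-hyperbolic for an absolute integer $\delta_0$ \cite{HPW15}.
\item If every vertex of a geodesic in one of these curve graphs crosses a class $\ca$, then the annular distance $d_\ca$ between its endpoints is at most an absolute constant. This is the bounded geodesic image theorem \cite{MM00,Web15a}.
\end{itemize}

\subsection{Markings and point-pushing.} Put $D_0=2\delta_0+3$.

\begin{definition}
A \emph{marking} is a pair $(\alpha,\beta)$ of transverse smooth curves whose isotopy classes are at distance at least $D_0$ in $\mathcal C(S)$.
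\end{definition}

Given a marking, let $p\in\alpha\cap\beta$. Let $c$ be a boundary component of an annulus with core $\alpha$, and let $Q$ be an open disc about $p$ inside this annulus. Every path with both ends in $Q$ determines an element of $\pi_1(S,p)$. So do $\alpha$ and $\beta$, once oriented.

\begin{lemma}\label{lem_push}
There is an absolute integer $M\geq 1$ with the following property. Suppose that an isotopy from the identity to $h\in\homeo(S)$ moves some point of $Q$ to a point of $Q$ along a path representing $(\alpha^M\beta^M)^{-j}\alpha^i$, where $i,j\in\Z$. Then $\dd(c,hc)\geq|j|$.
\end{lemma}

\begin{proof}
Composing on both sides with isotopies supported in $Q$ does not change $\dd(c,hc)$. So we may assume that the path is a loop at $p$. Then $h$ represents the corresponding point-pushing class of $S-p$. A path in $\Cd$ from $c$ to $hc$ can be perturbed to miss $p$, and it then projects to a path in $\mathcal C(S-p)$.

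Let $\ca=[c]$ and $\ca'$ be the classes in $S-p$ of the two sides of $\alpha$, and let $\cb$ be the class of one side of $\beta$. The push $P_\alpha$ along $\alpha$ is the multitwist $(T_\ca T_{\ca'}^{-1})^{\pm1}$ \cite[\S4.2]{FM12}, which fixes $\ca$. Likewise $P_\beta$ fixes $\cb$. It therefore suffices to prove $d(\ca,\varphi^j\ca)\geq j$ for $j\geq0$, where $\varphi=P_\alpha^MP_\beta^M$.

Forgetting $p$ shows that $d(\ca,\cb)\geq D_0$. Twists about a curve disjoint from $\ca$ change projections to $\ca$ by a universally bounded amount, so $d_\ca(\cb,P_\alpha^M\cb)\geq M-O(1)$. For large $M$, a geodesic from $\cb$ to $P_\alpha^M\cb$ must therefore pass within distance $1$ of $\ca$. Thus $\langle\cb,P_\alpha^M\cb\rangle_\ca\leq1$, and similarly $\langle\ca,P_\beta^M\ca\rangle_\cb\leq1$.

Put $x_{2k}=\varphi^k\ca$ and $x_{2k+1}=\varphi^kP_\alpha^M\cb$. Then $d(x_k,x_{k+1})\geq D_0$ and $\langle x_{k-1},x_{k+1}\rangle_{x_k}\leq1$. The four-point inequality gives inductively $\langle x_0,x_{k+1}\rangle_{x_k}\leq1+\delta_0$. Hence $d(x_0,x_{k+1})\geq d(x_0,x_k)+1$.
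\end{proof}

\subsection{Chains.} Let $\xi,\eta\in\partial\Cd$ be distinct. Let $\ell$ be a rough geodesic from $\xi$ to $\eta$ with $\hgt(\ell(s))=s+O(\delta)$.

\begin{definition}
A \emph{$(D,K)$-chain} from $\xi$ to $\eta$ is a sequence of markings $(\alpha_n,\beta_n)_{n\in\Z}$ such that:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item any two of the curves are transverse, and no three have a common point;
\item two curves whose indices differ by at most $2$ are at distance at most $D$ and meet at most $K$ times;
\item $\dd(\alpha_n,\ell(s_n))\leq D$ for a non-decreasing sequence with $s_n\to\pm\infty$ as $n\to\pm\infty$.
\end{enumerate}
The chain is \emph{linear} if $n\mapsto s_n$ is a quasi-isometric embedding.
\end{definition}

\begin{remark}\label{rem_chain}
To construct a chain it is enough to have (C3), and to know that curves whose indices differ by at most $1$ are transverse and satisfy the bounds of (C2). Indeed, insert after each marking a close parallel copy of it, and then perturb the curves one at a time to obtain (C1). If the perturbations are $C^1$-small, $K$ is unchanged and $D$ grows by an absolute constant.
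\end{remark}

\begin{lemma}\label{lem_chain}
There is a $(D,K)$-chain from $\xi$ to $\eta$ with $D$ absolute and $K$ depending only on $g$.
\end{lemma}

\begin{proof}
In a geodesic, both neighbours of a separating interior vertex lie on the same side of it. That vertex can thus be replaced by a non-separating curve on its other side. Consequently there is a path $(\gamma_k)_{k\in\Z}$ of smooth non-separating curves that follows $\ell$ monotonically, within an absolute distance.

Fix a marking $\mu=(\alpha,\beta)$ of closed geodesics with $\alpha$ non-separating and $\dd(\alpha,\beta)=D_0$. Let $\mathcal H$ be the stabiliser of $\alpha$ in $\mathrm{Diff}^+(S)$. The group $\mathrm{Diff}^+(S)$ is transitive on smooth non-separating curves, and has finitely many orbits of disjoint pairs of them. So $\gamma_k=g_k\alpha$ with $g_k^{-1}g_{k+1}\in\mathcal H\mathcal F\mathcal H$, for a fixed finite set $\mathcal F$. The group $\pi_0(\mathcal H)$ is finitely generated, since the mapping class group of $S$ cut along $\alpha$ is. Hence $\mathcal H$ is generated by a fixed finite symmetric set $\mathcal F'$ together with any neighbourhood of the identity.

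Choose a generic close parallel copy $\mu'$ of $\mu$, so that $\mu$ is transverse to $f\mu'$ and $\mu'$ to $f\mu$ for all $f\in\mathcal F\cup\mathcal F'\cup\{\mathrm{Id}\}$. This remains true, with bounded numbers of intersections, for $f$ in a symmetric neighbourhood $\mathcal U$ of the identity in $\mathcal H$. Interpolate $(g_k)$ to a sequence $(h_n)$ with $h_n^{-1}h_{n+1}\in\mathcal F\cup\mathcal F'\cup\mathcal U$, such that $h_n\alpha$ runs through the $\gamma_k$ in order, with repetitions. Take $h_n\mu$ for even $n$ and $h_n\mu'$ for odd $n$, and apply Remark \ref{rem_chain}.
\end{proof}

\begin{lemma}\label{lem_linear}
If $\xi$ and $\eta$ are of bounded type, they are joined by a linear chain.
\end{lemma}

\begin{proof}
Join the two sequences of Definition \ref{def_bt} into one, $c_n\subset\Gamma_n$ for $n\in\Z$. The size of $\Gamma_n\cup\Gamma_{n+1}$ is still bounded, and $(c_n)$ is a quasi-geodesic from $\xi$ to $\eta$.

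The pairs $(S,\Gamma_n)$ have finitely many homeomorphism types, and every curve can be isotoped into a regular neighbourhood of a filling graph. So arbitrarily thin regular neighbourhoods of $\Gamma_n$ contain a marking $\mu_n$ whose curves cross each other, and run along each edge, a bounded number of times. Only boundedly many germs of edges of $\Gamma_{n\pm1}$ leave $\Gamma_n$. For even $n$ we can therefore choose $\mu_n$ to cross each of $\Gamma_{n-1},\Gamma_n,\Gamma_{n+1}$ transversely in boundedly many points. For odd $n$ we can then choose $\mu_n$, in a thinner neighbourhood, to cross each of $\mu_{n-1},\Gamma_n,\mu_{n+1}$ transversely in boundedly many points.

The curves of $\mu_n$ are uniformly close to $c_n$. The Morse lemma gives (C3) and linearity, and Remark \ref{rem_chain} applies.
\end{proof}

\section{A family of boundary points}\label{sec_push}

Fix a $(D,K)$-chain from $\xi$ to $\eta$. Our parameters are pairs $\omega=(t,u)\in\R\times V_1$, with $|\omega-\omega'|=\max\{|t-t'|,\|u-u'\|\}$. Put $n(t)=\lfloor t/10\rfloor$ and $H(t)=s_{n(t)}$. In this section \emph{the constants in $O(1)$ depend only on $D$}.

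\begin{proposition}\label{prop_key}
There is $\lambda=\lambda(K)>1$ and, for each $\omega$, a sequence of curves $(r_\omega(j))_{j\geq0}$ converging to a point $F(\omega)\in\partial\Cd$, with the following properties. Write
\[
R_\omega(j)=\dd\big(r_\omega(0),r_\omega(j)\big),\qquad k(\omega,\omega')=\max\big\{0,\lfloor-\log_\lambda|\omega-\omega'|\rfloor\big\}.
\]
\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=0pt]
\item $|i-j|\leq\dd(r_\omega(i),r_\omega(j))\leq O(1)\,|i-j|$.
\item The three pairwise Gromov products of $\xi,\eta,F(\omega)$ at $\alpha_{n(t)}$ are $O(1)$. In particular $(F(\omega)|\eta)_\xi=H(t)+O(1)$.
\item For $\omega\neq\omega'$ we have
$(F(\omega)|F(\omega'))_\xi=H(\min\{t,t'\})+R_\omega\big(k(\omega,\omega')\big)+O(1)$.
\end{enumerate}
\end{proposition}

\subsection{The homeomorphisms.} Put $N=20K$. Let $D_1>3D$ be a constant depending only on $D$, to be fixed in \S\ref{subsec_key}. Choose closed annuli $\mathcal A_n,\mathcal B_n$ with coordinates
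\[
\mathcal A_n\cong(\R/8N\Z)\times[-4,4],\qquad\mathcal B_n\cong[-4,4]\times(\R/8N\Z),
\]
in which $\alpha_n=\{y=0\}$ and $\beta_n=\{x=0\}$. Each is tiled by $N$ squares of side $8$. We require:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item Two annuli whose indices differ by at most $2$ meet in common tiles, one about each crossing of their cores. On such a tile the coordinates differ by an isometry of the square.
\item The square $[-4,4]^2$ is a common tile $Q_n$ of $\mathcal A_n$ and $\mathcal B_n$, on which their coordinates agree. It is disjoint from $\mathcal A_m\cup\mathcal B_m$ whenever $m\neq n$ and $\dd(\alpha_m,\alpha_n)\leq D_1$.
\end{enumerate}
To arrange this, first choose a small square about each relevant crossing, with the two curves as axes. There are at most $9K$ of these on each curve. Join them by thin strips, and cut the strips into the right number of tiles. There are no triple points by (C1), and each annulus is subject to finitely many conditions by (C3).

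Put $\Lambda=(1+8NM)^6$ and $\lambda=9\Lambda$, so that $\lambda\geq60$. Let $w(x)=\max\{0,\min\{1,2-|x|\}\}$. Let $\chi$ be the odd homeomorphism of $[-4,4]$ that equals $\lambda x$ on $[0,2/\lambda]$ and is affine on $[2/\lambda,4]$. Let $W$ be the space of continuous functions on $\R$ vanishing outside $[-\frac14,\frac14]$, with the supremum norm. For $s\in[0,1]$, and $v\in W$ with $\|v\|\leq\frac12$, define homeomorphisms of $S$ by
\begin{align*}
A_n^s(x,y)&=\big(x+8NMs\,w(y),\ y\big)&&\text{on }\mathcal A_n,\\
B_n^s(x,y)&=\big(x,\ y+8NMs\,w(x)\big)&&\text{on }\mathcal B_n,\\
E_n^s(x,y)&=\big(x+s\,w(4y)(\chi(x)-x),\ y\big)&&\text{on }Q_n,\\
f_n^v(x,y)&=\big(x+v(y)w(x),\ y\big)&&\text{on }Q_n,
\end{align*}
and by the identity elsewhere. Scaling $s$ or $v$ gives each of these, and hence any product of them and their inverses, a preferred isotopy from the identity.

We switch these maps on and off by the $1$-Lipschitz functions $\theta_n,\sigma_n\colon\R\to[0,1]$ with
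\[
\theta_n(t)=\begin{cases}1&|t-10n|\leq11,\\0&|t-10n|\geq12,\end{cases}\qquad
\sigma_n(t)=\begin{cases}1&|t-10n|\leq12,\\0&|t-10n|\geq13.\end{cases}
\]
Call the index $n$ \emph{on} at $t$ if $\theta_n(t)=1$, and \emph{off} if $\sigma_n(t)=0$. Both $n(t)$ and $n(t)+1$ are on at $t$. At each time at most one index is neither on nor off. Throughout an interval of length $1$, all but three consecutive indices are off.

The space $W$ contains a copy of $V$, so there is a linear isometric embedding $\iota\colon\R\times\R\times V\to W$ for the maximum norm. Given a sequence $\mathbf i=(i_n)\in\{-1,0,1\}^{\Z}$, set $v_n(\omega)=\frac1{30}\iota(i_n,\,t-10n,\,u)$ and
\[
T_t=\prod_nB_n^{\sigma_n(t)}A_n^{\sigma_n(t)},\qquad
\psi_t=\Big(\prod_nE_n^{\theta_n(t)}\Big)\circ T_t,\qquad
f_\omega=\prod_nf_n^{\theta_n(t)v_n(\omega)} .
\]
The products are ordered by $n$. Note that $\|v_n(\omega)\|\leq\frac12$ when $|t-10n|\leq13$. Let $c_n$ be a boundary component of $\mathcal A_n$, and define
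\begin{equation}\label{eq_ray}
r_\omega(j)=f_\omega\psi_t^{-j}c_{n(t)} .
\end{equation}
The sequence $\mathbf i$ will be chosen in \S\ref{subsec_key}.

\subsection{Distance estimates.} The number $\lambda$ is both the Lipschitz constant of $\psi_t$ and its rate of expansion at the centre of $Q_n$. This is why the next two lemmas give matching bounds.

\begin{lemma}\label{lem_close}
Let $\varepsilon=|\omega-\omega'|$, let $n$ be on at $t$, and let $j\geq0$ satisfy $\lambda^{j+2}\varepsilon\leq1$. Then
$\dd(f_\omega\psi_t^{-j}c_n,\,f_{\omega'}\psi_{t'}^{-j}c_n)\leq2$.
\end{lemma}

\begin{proof}
All maps involved are supported in the union $\Sigma$ of six annuli with three consecutive indices. Give $\Sigma$ the length metric $d_\Sigma$ defined by $|dx|+|dy|$ on the tiles, which is consistent by (A1).

We claim that $\psi_t$ and $\psi_{t'}$ are $\lambda$-Lipschitz on $\Sigma$. Each of the six twists is $(1+8NM)$-Lipschitz, so $T_t$ is $\Lambda$-Lipschitz. Next, $|\chi(x)-x|\leq2$, and the slope of $\chi$ is at most $1$ for $|x|>2/\lambda$. So $\prod_m E_m^{\theta_m(t)}$ is $\lambda$-Lipschitz, and it is locally $9$-Lipschitz outside the rectangles
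\[
\{|x|\leq2/\lambda,\ |y|\leq\tfrac12\}\subset Q_m\qquad\text{with }\theta_m(t)>0 .
\]
For such $m$ we have $\sigma_m(t)=1$, so $T_t$ is the identity on $[-1,1]^2\subset Q_m$ by (A2). Thus near each point either $T_t$ is the identity, or $\psi_t$ is $9\Lambda$-Lipschitz. This proves the claim.

Passing from $t$ to $t'$ changes each twist pointwise by at most $8NM\varepsilon$, and the product of the $E_m$ by at most $2\varepsilon$. Hence $d_\Sigma(\psi_tq,\psi_{t'}q)\leq6\Lambda\lambda\varepsilon+2\varepsilon\leq\lambda^2\varepsilon$ for all $q\in\Sigma$.

Put $h_i=\psi_{t'}^if_{\omega'}^{-1}f_\omega\psi_t^{-i}$ and $\Delta_i=\sup_qd_\Sigma(q,h_iq)$. The functions $\theta_m(t)v_m(\omega)$ and $\theta_m(t')v_m(\omega')$ differ by at most $\varepsilon$, and each $f_m^v$ has horizontal slope at least $\frac12$. So $\Delta_0\leq2\varepsilon$. The two estimates above give $\Delta_{i+1}\leq\lambda\Delta_i+\lambda^2\varepsilon$, and by induction $\Delta_i\leq(\lambda^{i+2}-2\lambda)\varepsilon$. Thus $\Delta_j\leq1$, and $h_j\alpha_n$ lies in the interior of $\mathcal A_n$. This curve is disjoint from both $c_n$ and $h_jc_n$, so $\dd(h_jc_n,c_n)\leq2$, as required.
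\end{proof}

Suppose that $n$ is on at $t$. Orient $\alpha_n$ and $\beta_n$ by their coordinates, and put $\gamma=\alpha_n^M\beta_n^M$. The factors of $\psi_t$ with other indices, and their isotopies, fix $Q_n$ pointwise by (A2). So if $(x,y)\in Q_n$ and $|y|\leq\frac14$, then $\psi_t(x,y)=(\chi(x),y)$, and the path of this point under the preferred isotopy represents
\begin{equation}\label{eq_track}
\gamma\quad\text{if }|x|\leq1,\qquad\qquad\alpha_n^M\quad\text{if }2\leq|x|<4 .
\end{equation}

\begin{lemma}\label{lem_far}
Let $n$ be on at $t$, and let $k\geq0$ be an integer. We allow $\omega$ and $\omega'$ to use different sequences $\mathbf i$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $n$ is on at $t'$ and $\|v_n(\omega)-v_n(\omega')\|\geq2\lambda^{-k}$;
\item $n$ is off at $t'$, and $\dd(\alpha_m,\alpha_n)\leq D_1$ for all $m$ that are not off at $t'$.
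\end{enumerate}
Then $\dd(f_\omega\psi_t^{-j}c_n,\,f_{\omega'}\psi_{t'}^{-j'}c_n)\geq j-k$ for all $j,j'\geq0$.
\end{lemma}

\begin{proof}
The distance in question is $\dd(hc_n,c_n)$, where $h=\psi_{t'}^{j'}f_{\omega'}^{-1}f_\omega\psi_t^{-j}$. We follow one point under the preferred isotopy of $h$.

In case (a), the function $v=v_n(\omega)-v_n(\omega')$ has norm at most $1$ and vanishes at $\frac14$. So there is $y\in[-\frac14,\frac14]$ with $|v(y)|=2\lambda^{-k}$ exactly. The map $\psi_t^{-j}$ fixes $(0,y)$, and moves it along $\gamma^{-j}$. The map $f_{\omega'}^{-1}f_\omega$ moves it within $Q_n$ to $(v(y),y)$. Each of the first $k$ applications of $\psi_{t'}$ contributes $\gamma$ and multiplies $x$ by $\lambda$. After these $|x|=2$. From then on $2\leq|x|<4$, and each application contributes $\alpha_n^M$. The whole path therefore represents $\gamma^{-j+\min\{j',k\}}$ followed by a power of $\alpha_n$.

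In case (b), the isotopies of $f_{\omega'}$ and $\psi_{t'}$ fix $Q_n$ pointwise by (A2). So the path of $(0,0)$ represents $\gamma^{-j}$. In both cases Lemma \ref{lem_push} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop_key}.}\label{subsec_key} Let $n=n(t)$. By \eqref{eq_track} and Lemma \ref{lem_push} we have $\dd(c_n,\psi_t^jc_n)\geq|j|$. The map $\psi_t$ has at most nine non-trivial factors. Each fixes a boundary curve of an annulus, within distance $D+2$ of $c_n$. So $\dd(c_n,\psi_tc_n)=O(1)$, and (F1) follows. In particular $r_\omega$ has a limit $F(\omega)$.

The Morse lemma turns the two lemmas into estimates on Gromov products. Indeed, consider two of our rays whose origins are $O(1)$ apart. Up to bounded errors, $r_\omega(j)$ is close to the ray $r_{\omega'}$ exactly when $R_\omega(j)\leq\langle F(\omega),F(\omega')\rangle_{r_\omega(0)}$. Also, replacing $c_{n(t)}$ in \eqref{eq_ray} by a nearby curve moves the ray by a bounded amount. So the conclusion of Lemma \ref{lem_far} gives
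\begin{equation}\label{eq_upper}
\langle F(\omega),F(\omega')\rangle_{r_\omega(0)}\leq R_\omega(k)+O(1).
\end{equation}

We now choose $\mathbf i$. For $n\in\Z$ and $i\in\{-1,0,1\}$, let $\Omega_n(i)$ be the set of all points $F(\omega)$ obtained from a sequence with $i_n=i$ and a parameter at which $n$ is on. Different values of $i$ give functions $v_n$ at distance at least $\frac1{30}\geq2/\lambda$. By Lemma \ref{lem_far}(a) with $k=1$, points of different sets $\Omega_n(i)$ have product $O(1)$ at $\alpha_n$. By the four-point inequality, each of $\xi$ and $\eta$ can have large product at $\alpha_n$ with points of at most one of the three sets. Let $i_n$ index a remaining set. Since also $\langle\xi,\eta\rangle_{\alpha_n}=O(1)$, this gives the first assertion of (F2), and \eqref{eq_base} gives the second.

The constants in (F1) and (F2) do not depend on $D_1$. Let $n=n(t)$ and $n'=n(t')$. By (C3) and (F2),
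\[
\big|(F(\omega)|\eta)_\xi-(F(\omega')|\eta)_\xi\big|=\dd(\alpha_n,\alpha_{n'})+O(1).
\]
The two smallest products in a triple agree up to $O(\delta)$. So we can fix $D_1>3D$ such that $\dd(\alpha_n,\alpha_{n'})\geq D_1-2D$ implies
\[
(F(\omega)|F(\omega'))_\xi=\min\{H(t),H(t')\}+O(1).
\]
In this case $|t-t'|>1$ by (C2), so $k(\omega,\omega')=0$ and (F3) holds.

Suppose finally that $\dd(\alpha_n,\alpha_{n'})<D_1-2D$, and put $k=k(\omega,\omega')$. At least one index $m\in\{n,n+1\}$ is either on or off at $t'$. If it is off, Lemma \ref{lem_far}(b) applies to $m$, because the indices that are not off at $t'$ are within $2$ of $n'$. If it is on, then
\[
\|v_m(\omega)-v_m(\omega')\|=\tfrac1{30}|\omega-\omega'|\geq2\lambda^{-k-2},
\]
and Lemma \ref{lem_far}(a) applies with $k+2$. In both cases we obtain \eqref{eq_upper}. The reverse inequality is trivial for $k<2$, and otherwise follows from Lemma \ref{lem_close} with $j=k-2$. Hence
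\begin{equation}\label{eq_local}
\langle F(\omega),F(\omega')\rangle_{\alpha_n}=R_\omega(k)+O(1).
\end{equation}
Now (F3) follows from (F2) and \eqref{eq_base} with $c=\alpha_n$.\qed

\section{Connectivity and embedding properties}\label{sec_conn}

By (F1) and the Morse lemma, for $j\leq j'$ we have
\begin{equation}\label{eq_add}
R_\omega(j')=R_\omega(j)+\dd\big(r_\omega(j),r_\omega(j')\big)+O(1).
\end{equation}

\subsection{Jordan curves.} Here we apply Proposition \ref{prop_key} to the chain of Lemma \ref{lem_chain}. All additive errors are then absolute, and $\lambda$ depends only on $g$.

\begin{proof}[Proof of Theorem \ref{thm_circle}]
Fix a unit vector $u\in V$ and put
\[
J=\{\xi,\eta\}\cup F(\R\times\{u,-u\}).
\]
By (F2) and (F3), the map $F$ is injective and omits $\xi$ and $\eta$. We have $\rho\leq\varrho$ and $R_\omega(k)\geq k$. So \eqref{eq_inv} and (F3) show that $F$ is locally H\"older with exponent $\log b/\log\lambda$. By \eqref{eq_inv} and (F2), $F(t,\pm u)$ tends to $\eta$ as $t\to+\infty$, and to $\xi$ as $t\to-\infty$. Hence $J$ is a Jordan curve of Hausdorff dimension at most $\log\lambda/\log b$.

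We check the hypothesis of Lemma \ref{lem_turning}. Assign to $\eta$ the time $+\infty$. With its second term omitted, (F3) then holds for pairs containing $\eta$ as well. Let $\zeta_2$ lie between $\zeta_1$ and $\zeta_3$ on $J-\{\xi\}$, and let $\omega_i=(t_i,u_i)$ be their parameters. Along this line the time first increases and then decreases, so $\min\{t_1,t_2\}\geq\min\{t_1,t_3\}$. If $k(\omega_1,\omega_3)>0$, then $u_1=u_2=u_3$ and $t_2$ lies between $t_1$ and $t_3$, so $k(\omega_1,\omega_2)\geq k(\omega_1,\omega_3)$. Since $H$ is non-decreasing, (F3) and \eqref{eq_add} give $(\zeta_1|\zeta_2)_\xi\geq(\zeta_1|\zeta_3)_\xi-O(1)$.
\end{proof}

\subsection{Embeddings.} We now use the whole ball $V_1$.

\begin{proof}[Proof of Theorem \ref{thm_univ}]
Fix any chain and take $t=0$. By \eqref{eq_ray}, $R_{(0,u)}(j)=\dd(c_0,\psi_0^jc_0)$ does not depend on $u$. By \eqref{eq_add} it is additive in $j$ up to a bounded error, so it equals $\tau j+O(1)$ for some $\tau\geq1$. Put $\kappa=\tau/\log\lambda$. Then \eqref{eq_local} reads
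\[
\langle F(0,u),F(0,u')\rangle_{\alpha_0}=-\kappa\log\|u-u'\|+O(1).
\]
Every bounded separable metric space is similar to a subset of $V_1$. This proves the first assertion, with $\nu=\kappa\log b$.

For the second, let $Y$ be a separable geodesic hyperbolic space with base point $y_0$. Attach rays and rescale as in Lemma \ref{lem_embed}, now using products based at $y_0$. The set $Z$ of ends of these rays then embeds in $V_1$ with $\langle z,z'\rangle_{y_0}=-\log\|z-z'\|+O(1)$. Send the point at time $s$ on the ray from $y_0$ to $z$ to the point at time $\kappa s$ on a rough geodesic from $\alpha_0$ to $F(0,z)$. Formula \eqref{eq_dist} holds equally for rays from a base point, so this map multiplies distances by $\kappa$ up to a bounded error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}, except for \textup{(ii)$\Rightarrow$(i)}]
(i)$\Rightarrow$(v). Apply Proposition \ref{prop_key} to the linear chain of Lemma \ref{lem_linear}. Constants may now depend on the chain. To $v\in V-\{0\}$ associate $\omega=(t,u)=(-\log\|v\|,\,v/\|v\|)$, and put
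\[
G(v)=F(\omega),\qquad
\Phi_v(s)=\begin{cases}H(s)&s\leq t,\\H(t)+R_\omega\big(\lfloor(s-t)/\log\lambda\rfloor\big)&s\geq t.\end{cases}
\]
Put also $G(0)=\eta$ and $\Phi_0=H$. Condition (a) of Lemma \ref{lem_embed} follows from the linearity of the chain, (F1) and \eqref{eq_add}.

Condition (b) is (F2) when one of the vectors is zero. Otherwise, for $t\leq t'$, the norm $\|u-e^{t-t'}u'\|$ is at least $\max\{1-e^{t-t'},\frac12\|u-u'\|\}$ and at most $1-e^{t-t'}+\|u-u'\|$. So in general $\|v-v'\|\asymp e^{-\min\{t,t'\}}\min\{1,|\omega-\omega'|\}$, that is,
\[
-\log\|v-v'\|=\min\{t,t'\}+k(\omega,\omega')\log\lambda+O(1).
\]
Either $k(\omega,\omega')=0$ or $|t-t'|\leq1$, and in both cases (b) follows from (F3). Lemma \ref{lem_embed} gives (v).

(v)$\Rightarrow$(iv). The completion of $Z$ is bi-Lipschitz to the boundary, with a visual metric, of its truncated hyperbolic approximation \cite[Chapter 6]{BS07}. This is a hyperbolic graph, countable because $Z$ is separable. A quasi-isometric embedding between geodesic hyperbolic spaces induces a quasisymmetric embedding of their boundaries \cite[Chapter 5]{BS07}.

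(iv)$\Rightarrow$(iii) is the case $Z=[0,1]$, and (iii)$\Rightarrow$(ii) holds because quasisymmetric images of doubling spaces are doubling \cite{TV80}.
\end{proof}

\section{Doubling subsets of the boundary}\label{sec_doubling}

It remains to prove (ii)$\Rightarrow$(i). Let $\xi\neq\eta$ be points of a connected doubling set $Z\subset\partial\Cd$, and let $\ell$ be a rough geodesic from $\xi$ to $\eta$. We show that $\eta$ is of bounded type. We work in the subgraph of polygonal curves. The word \emph{bounded} refers to constants that may depend on $S$, $Z$ and $\ell$, but not on the position along $\ell$.

\subsection{Detours.} The hypothesis on $Z$ is used only in the next lemma. Write $B(z,2)$ for the set of curves at distance at most $2$ from $z$.

\begin{lemma}\label{lem_detour}
There is $R\geq3$ with the following property. If $\ell(i)$ and $\ell(j)$ are at distance at least $R$ from a curve $z$, then they are joined by a path avoiding $B(z,2)$ whose length is bounded in terms of $|i-j|$.
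\end{lemma}

\begin{proof}
Fix a large $T$. It suffices to join $\ell(i-T)$ to $\ell(i+T)$, for every $i$, by a path of bounded length that stays at distance $T-O(1)$ or more from $\ell(i)$, with $O(1)$ independent of $T$. For we can then follow $\ell$, making one such detour if $\ell$ passes near $z$. By symmetry assume $i\geq0$, and use a visual metric based at $o=\ell(0)$.

Since $Z$ is connected, it contains a sequence $\eta=\zeta_0,\dots,\zeta_m=\xi$ with steps at most $\varepsilon=b^{-i-T}$. Take a shortest one, so that $\zeta_0,\zeta_2,\zeta_4,\dots$ are $\varepsilon$-separated. Let $p$ be the first index with $\rho(\eta,\zeta_p)\geq b^{T-i}$, or $p=m$ if there is none. The points $\zeta_0,\dots,\zeta_p$ lie in a ball of radius $2b^{T-i}$. By doubling, $p$ is bounded in terms of $T$.

Take the points at time $i+T$ on rough geodesics from $o$ to $\zeta_0,\dots,\zeta_p$. The first is close to $\ell(i+T)$, consecutive ones are $O(1)$ apart, and all are at distance at least $T-O(1)$ from $\ell(i)$. If $\rho(\eta,\zeta_p)\geq b^{T-i}$, then $i\geq T$ and $\langle\eta,\zeta_p\rangle_o=i-T+O(1)$. We finish by following the last ray back to time $i-T$, where it is close to $\ell(i-T)$. Otherwise $\zeta_p=\xi$, and $\rho(\xi,\eta)<b^{T-i}$ forces $i\leq T+O(1)$. We finish by following $\ell$ from $\ell(-i-T)$ to $\ell(i-T)$.
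\end{proof}

\subsection{Completions.} A \emph{graph} will now be a finite union of geodesic segments in $S$, each of whose components contains a curve. Such a graph is filling if and only if it meets every curve. In particular $z\cup x$ is filling when $\dd(z,x)\geq3$. Two curves in a graph of bounded size are at bounded distance, since they have parallel copies with boundedly many crossings.

For filling graphs we write $\Gamma\approx\Gamma'$ if they are joined by a sequence of boundedly many filling graphs, in which the union of any two consecutive terms has bounded size. This relation may be composed a bounded number of times.

Let $\Delta$ and $X$ be graphs of bounded size. A \emph{completion} $\Delta[X]$ is a filling graph of bounded size that is the union of $\Delta$ and some components of $X-\Delta$.

\begin{lemma}\label{lem_comp}
Let $\Delta,\Delta',X,X'$ be graphs of bounded size.
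\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If the union of $\Delta$ with a family of components of $X-\Delta$ is filling, then some subfamily gives a completion.
\item If $X\cup X'$ has bounded size, then $\Delta[X]\approx\Delta[X']$ for any completions.
\item If $\Delta\subset\Delta'$ and $\Delta'\cup\Delta[X]$ has bounded size, then $\Delta[X]\approx\Delta'[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep the members of the family that contain a vertex of $X$. With $\Delta$ they form a graph $\Delta_0$ of bounded size. The other members are open arcs. Discard, one at a time, any such arc having different faces on its two sides. All faces remain discs. At the end there are no more faces than $\Delta_0$ has, so Euler's formula bounds the number of remaining arcs.

(b) The union $\Delta[X]\cup\Delta[X']$ consists of $\Delta$ and boundedly many subarcs of edges of $X\cup X'$, whose interiors avoid $\Delta$. It therefore has bounded size.

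(c) The graph $\Delta'\cup\Delta[X]$ is a completion $\Delta'[X]$ containing $\Delta[X]$.
\end{proof}

Call a curve $x$ an \emph{exit} of a curve $z$ if a path of bounded length avoiding $B(z,2)$ joins $x$ to a point of $\ell$ whose distance from $z$ is bounded and at least $R$. By Lemma \ref{lem_detour}, any two exits of $z$ are joined by a path of bounded length avoiding $B(z,2)$.

If $\Delta$ has bounded size and $x$ is an exit of a curve $z\subset\Delta$, put $\Delta^*=\Delta[x]$. Applying Lemma \ref{lem_comp}(b) along such a path shows that $\Delta^*$ is independent of $x$ up to $\approx$. It is also independent of $z$, since two curves in $\Delta$ have a common exit on $\ell$.

\begin{lemma}\label{lem_stable}
Suppose that $\Gamma\approx\Gamma'$, that $\Gamma'$ contains an exit $x$ of a curve $z$, and that $z\cup\Gamma$ has bounded size. Then $\Gamma\approx z^*$.
\end{lemma}

\begin{proof}
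The graph $z\cup\Gamma$ is a completion $z[\Gamma]$. Repeated use of Lemma \ref{lem_comp}(b) gives $\Gamma\approx z[\Gamma]\approx z[\Gamma']\approx z[x]$.
\end{proof}

\subsection{Tightening.} Let $x_0,\dots,x_m$ be a geodesic of bounded length with $x_m$ on $\ell$. Put $z_0=x_0$, and suppose that $z_0,\dots,z_i,x_{i+1},\dots,x_m$ is a geodesic, with $i+3\leq m$. The graph $z_i\cup x_{i+2}$ is connected and misses $x_{i+1}$. So a regular neighbourhood of it has an essential boundary component $z_{i+1}$, which can replace $x_{i+1}$ in the geodesic. Since $x_{i+3}$ misses $x_{i+2}$, we can take the neighbourhood so thin that $z_{i+1}$ meets each component of $x_{i+3}-z_i$ at most twice. Then
\begin{equation}\label{eq_tight}
z_{i+1}\cup z_i[x_{i+3}]\quad\text{has bounded size.}
\end{equation}
Note that $x_{i+3}$ is an exit of $z_i$ when $i\leq m-R$.

\begin{lemma}\label{lem_step}
If $2\leq i<m-R$ and $z_{i-2}$ is an exit of $z_{i+1}$, then $z_i^*\approx z_{i+1}^*$.
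\end{lemma}

\begin{proof}
Take a regular neighbourhood of the connected graph $z_{i-1}\cup z_{i+1}$. Choose it so thin that it misses $z_i$, and that its boundary meets each component of $z_{i-2}-z_{i+1}$ only twice. Let $U$ be the closure of the complementary component containing $z_i$. Both $U$ and $S-U$ are connected and contain curves, so $\partial U$ consists of at most $g+1$ essential circles. Put
\[
\Gamma=z_{i+1}[z_{i-2}],\qquad\Theta=\partial U\cup(\Gamma-U).
\]
Then $\Theta$ is a graph of bounded size that contains $z_{i+1}$ and misses $z_i$. Every curve missing $\Theta$ lies in $U$. We prove that
\[
z_i^*\approx(z_i\cup z_{i+1})^*\approx(z_i\cup\Theta)^*\approx\Theta^*\approx z_{i+1}^* .
\]

The first relation follows from \eqref{eq_tight} and Lemma \ref{lem_comp}(c). The last follows in the same way, since $\Theta\cup\Gamma$ has bounded size.

For the second, consider the union of $z_i\cup\Theta$ and $(z_i\cup z_{i+1})[z_{i-2}]$. It consists of the disjoint curves $z_i$, $z_{i+1}$, $\partial U$ and boundedly many subarcs of $z_{i-2}$. The interior of each subarc misses $z_i\cup z_{i+1}$, and so meets $\partial U$ at most twice. The union thus has bounded size, and Lemma \ref{lem_comp}(c) applies.

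For the third, put $x=x_{i+2}$. The arcs of $x$ used in $z_{i-1}[x]$ meet $z_i$ boundedly many times, by the construction of $z_i$. They meet every curve in $U$, because $U$ misses $z_{i-1}$. So their intersections with the interior of $U$ form a family of components of $x-\Theta$ whose union with $\Theta$ is filling. By Lemma \ref{lem_comp}(a) there is a completion $\Theta[x]$ such that $z_i\cup\Theta[x]$ has bounded size. Hence $\Theta[x]\approx(z_i\cup\Theta)[x]$. For $j\geq i+2$ we have $\dd(z_{i-1},x_j)\geq3$, so $\Theta\cup x_j$ is filling. By Lemma \ref{lem_comp}(b) we may therefore replace $x$ on both sides by $x_m$, which is an exit of $z_{i+1}$.
\end{proof}

We do not know that a geodesic ray converges to $\eta$, so we proceed by segments.

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(i)} in Theorem \ref{thm_char}]
Fix $r$ large compared with $\delta$, and an integer $P$ large compared with $R+r$. A \emph{stage} starts at a curve $z_0$ within $r$ of some $\ell(n)$. We take a geodesic from $z_0$ to $\ell(n+10P)$, and tighten it as above to obtain $z_0,\dots,z_{3P}$. Since $\dd(z_i,x_i)\leq2$, hyperbolicity shows that $z_i$ is within $O(r)$ of $\ell(n+i)$, and within $r$ of $\ell$ when $i\geq P$. So $z_{3P}$ can start the next stage. Beginning at $\ell(0)$, we obtain a quasi-geodesic ray converging to $\eta$.

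Let $P\leq i<3P$. Then $z_{i-2}$ is an exit of $z_{i+1}$, by way of $z_{i-3},\dots,z_0$ and $\ell(n)$. Lemma \ref{lem_step} gives $z_i^*\approx z_{i+1}^*$, with the same bound in every stage.

Now let $0\leq i<P$, in a stage other than the first. Let $z'$ be the curve with index $P$ in the preceding stage. By the previous paragraph $(z')^*\approx z_0^*$. The curve $z'$ is within $r$ of $\ell$, and at distance $2P+i+O(r)$ from $z_{i+1}$. So it is an exit of $z_{i+1}$. Assume inductively that $z_i^*\approx(z')^*$. Then \eqref{eq_tight} and Lemma \ref{lem_stable}, with $\Gamma=z_i[x_{i+3}]$ and $\Gamma'=(z')^*$, give $z_i^*\approx z_{i+1}^*$. The bound grows during these $P$ steps. However, it starts from the uniform bound of the previous paragraph, so it too is the same in every stage.

Thus, after the first $P$ terms, consecutive curves $z,\hat z$ of our ray satisfy $z^*\approx\hat z^*$ uniformly. Fix one graph $z^*$ for each term, insert the intermediate filling graphs, and choose a curve in each. The resulting sequence satisfies Definition \ref{def_bt}.
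\end{proof}

\subsection{Both kinds of points occur.} We end by showing that the curve of Theorem \ref{thm_circle} cannot in general be chosen doubling.

\begin{proposition}\label{prop_examples}
The set of points of bounded type and its complement are both dense in $\partial\Cd$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a pseudo-Anosov class and $(\alpha,\beta)$ a marking. Orbits of $\varphi$ in $\mathcal C(S)$ are quasi-geodesics \cite{MM99}. So the unions of the geodesic representatives of $\varphi^n\alpha$ and $\varphi^n\beta$, for $n\to\pm\infty$, give two points of bounded type.

For a point of the other kind, take non-separating classes $\ca_0,\ca_1$ far apart in $\mathcal C(S)$, and put $\ca_{j+1}=T_{\ca_j}^{M+j}\ca_{j-1}$. As in Lemma \ref{lem_push}, $\langle\ca_{j-1},\ca_{j+1}\rangle_{\ca_j}\leq1$. So geodesics $[\ca_j,\ca_{j+1}]$ concatenate to a quasi-geodesic ray, and only the two segments ending at $\ca_j$ come within distance $1$ of it. Hence $d_{\ca_j}(\ca_{j-q},\ca_{j+q})\to\infty$ as $j\to\infty$, for each fixed $q\geq1$.

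Suppose that the limit of the geodesic representatives of the $\ca_j$ had bounded type, witnessed by $c_n\subset\Gamma_n$. The classes $\ca_{j-q}$ and $\ca_{j+q}$ are then uniformly close to classes $[c_n]$ and $[c_{n'}]$, with $|n-n'|$ bounded in terms of $q$. For large $q$, the short paths realising this stay away from $\ca_j$. Each $\Gamma_i$ carries $H_1(S)$, so it contains a curve crossing $\ca_j$. Curves in $\Gamma_i\cup\Gamma_{i+1}$ have bounded intersection number. It follows that $d_{\ca_j}(\ca_{j-q},\ca_{j+q})$ is bounded independently of $j$, a contradiction.

Both sets are therefore non-empty. By Theorem \ref{thm_char} they are invariant under $\homeo(S)$, and every orbit of this group in $\partial\Cd$ is dense \cite[\S6]{LT24}.
\end{proof}

\end{document}
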